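\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[font=small]{caption}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\phi}{\varphi}
\newcommand{\DR}{\mathcal{D}_R}
\newcommand{\Pee}{\mathbb{P}}

\begin{document}

\title{A short proof of the logarithmic diameter bound\\ for KPKVB random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The KPKVB random graph has $N$ random points of a hyperbolic disk as its vertices, and joins those pairs whose
distance is at most the radius of the disk. Its degrees are governed by two constants $\alpha$ and $\nu$.
M\"uller and Staps proved that a.a.s.\ all components have diameter $O(\log N)$ if $\frac12<\alpha<1$, or if
$\alpha=1$ and $\nu$ is large. We give a short proof that treats both cases together and needs nothing
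beyond the hyperbolic cosine rule and a union bound. It rests on the observation that a shortest path passing
through the sector spanned by an edge has at most four vertices there. This reduces the theorem to counting
subtrees of a binary tree.
\end{abstract}

\section{Introduction}

Many large networks are sparse and clustered, with heavy-tailed degrees and short distances. Krioukov,
Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{Krioukov} proposed to explain these features by an underlying
hyperbolic geometry. Their model is known as the KPKVB model, or as the hyperbolic random graph.

To define it, fix $\alpha,\nu>0$ and put $R=2\log(N/\nu)$. Let $\DR$ be the disk of radius $R$ about the origin
of the hyperbolic plane of curvature $-1$. Let $\mu$ be the probability measure on $\DR$ under which the polar
coordinates $(r,\theta)$ have density
\[
\frac{1}{2\pi}\cdot\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1}\qquad(0\le r\le R,\ 0\le\theta<2\pi).
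\]
The vertices of $G(N;\alpha,\nu)$ are $N$ independent samples from $\mu$, and its edges are the pairs of vertices
at hyperbolic distance at most $R$. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $N\to\infty$.

For $\alpha>\frac12$, Gugelmann, Panagiotou and Peter~\cite{GPP} proved that the degrees obey a power law with
exponent $2\alpha+1$, with a limiting average proportional to $\nu$. Bode, Fountoulakis and M\"uller located the
threshold for a giant component at $\alpha=1$~\cite{BFMgiant} and the threshold for connectivity at
$\alpha=\frac12$~\cite{BFMconn}.

Our subject is the \emph{diameter} of a component, the largest graph distance between two of its vertices. For
$\frac12<\alpha<1$, Kiwi and Mitsche~\cite{KM} obtained a polylogarithmic upper bound. Friedrich and
Krohmer~\cite{FK} lowered it to $O((\log N)^{1/(1-\alpha)})$ and showed that the giant component has diameter
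$\Omega(\log N)$. M\"uller and Staps~\cite{MS} closed the gap. We give a new proof of their theorem, in the
following form.

\begin{thm}\label{thm:main}
Fix $\alpha$ and $\nu$ such that
\begin{enumerate}[(i)]
\item $0<\alpha<1$ and $\nu>0$, or
\item $\alpha=1$ and $\nu\ge 500$.
\end{enumerate}
There is a constant $C=C(\alpha,\nu)$ such that a.a.s.\ no component of $G(N;\alpha,\nu)$ has diameter more than
$C\log N$.
\end{thm}

In~\cite{MS}, case (i) is stated for $\frac12<\alpha<1$ and case (ii) for sufficiently large $\nu$. The proof
there passes to a Poisson process, couples it with an idealized Euclidean model from~\cite{FM}, and cuts that
model into boxes. Planar separation arguments then reroute a path along the boundaries of clusters of empty boxes,
and a Peierls argument bounds these clusters. For $\alpha<1$ this also requires a renormalization of the lowest
layers. Benjert, Lakis, Lengler and Ravi~\cite{BLLR} extended the bound to threshold geometric inhomogeneous random
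graphs in every dimension. They also reroute paths around empty clusters, using Tim\'ar's results on boundary
connectivity~\cite{Timar} in place of planar topology, and a new renormalization.

We do not route a path around empty regions. We take any shortest path and consider the dyadic sectors of the disk
that contain many of its vertices. These sectors automatically form a subtree of a binary tree. With at most six
exceptions per level, each of them has an empty box beside it, and a union bound over subtrees finishes the proof.
No Poissonization, coupling, separation theorem or renormalization is needed.

Several ingredients come from earlier work. Up to constants and a change of coordinates our boxes are those
of~\cite{MS}, and our union bound is a tree version of the Peierls argument used there. The geometric facts we
start from are also known. We credit them where they appear and prove them in full.

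\subsection{Organization of the paper}

Section~\ref{sec:rule} records two properties of the connection rule. In Section~\ref{sec:det} we show that a
component of large diameter forces a tree of sectors with many empty boxes beside it. In Section~\ref{sec:prob} we
show that such a tree is unlikely, which proves Theorem~\ref{thm:main}. Section~\ref{sec:discussion} comments on
the scope of the method.

\section{The connection rule}\label{sec:rule}

Throughout, $N$ is large; in particular $R\ge6$. We remove the origin from $\DR$, as it is almost surely not a
vertex. For $u,v\in\DR$, let $r_u,r_v$ be their radial coordinates and $\angle(u,v)\in[0,\pi]$ the angle between
them at the origin. Their hyperbolic distance is given by the cosine rule
\begin{equation}\label{eq:cos}
\cosh d(u,v)=\cosh r_u\cosh r_v-\sinh r_u\sinh r_v\cos\angle(u,v).
\end{equation}
We write $u\sim v$ if $d(u,v)\le R$. Part (i) of the next lemma is the monotonicity property used
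in~\cite{BFMconn,FK}, and part (ii) is a crude form of an estimate in~\cite{GPP}.

\begin{lem}\label{lem:rule}
Let $u,v,w\in\DR$.
\begin{enumerate}[(i)]
\item If $u\sim v$, $r_w\le r_v$ and $\angle(u,w)\le\angle(u,v)$, then $u\sim w$.
\item If $r_u,r_v\le\rho\le R$ and $\angle(u,v)\le e^{R/2-\rho}$, then $u\sim v$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $g(s)=\cosh r_u\cosh s-\sinh r_u\sinh s\cos\angle(u,v)$ is convex, because $g''=g>0$. Both $g(0)$
and $g(r_v)$ are at most $\cosh R$. Hence $\cosh d(u,w)\le g(r_w)\le\cosh R$.

(ii) By two applications of (i) it suffices to treat $r_u=r_v=\rho$. Then~\eqref{eq:cos} gives
\[
\cosh d(u,v)=1+\sinh^2\!\rho\,\bigl(1-\cos\angle(u,v)\bigr)
\le1+\frac{e^{2\rho}}{4}\cdot\frac{e^{R-2\rho}}{2}=1+\frac{e^R}{8}\le\cosh R.\qedhere
\]
\end{proof}

\section{Deterministic bounds}\label{sec:det}

In this section $G$ is the graph defined by the rule $\sim$ on an arbitrary finite subset of $\DR$, and $d_G$ is
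its graph distance. We fix an integer $m\ge2$, which will be chosen in Lemma~\ref{lem:mass}.

\subsection{A discretization of the disk}

For $k\ge0$ put $\phi_k=2\pi/2^k$. The \emph{dyadic sectors of level $k$} are the sets
\[
\{(r,\theta)\in\DR: j\phi_k\le\theta<(j+1)\phi_k\},\qquad j=0,\dots,2^k-1.
\]
They form a binary tree with root $\DR$, in which the children of a sector are its two halves. A \emph{rooted
subtree} is a finite nonempty set of dyadic sectors that is closed under taking parents.

Let $\ell$ be the least $k$ with $\phi_k\le me^{-R/2}$. Since $N=\nu e^{R/2}$, we have $\ell=\log_2N+O(1)$. Define
radii $\rho_k$ by
\[
e^{R/2-\rho_k}=3\phi_k .
\]
Thus $\rho_0=R/2-\log(6\pi)>0$ and $\rho_k=\rho_{k-1}+\log2$. For $k<\ell$ we have
\begin{equation}\label{eq:depth}
e^{R-\rho_k}=3\phi_ke^{R/2}>3m,
\end{equation}
and in particular $\rho_k<R$.

Let $S$ be a dyadic sector of level $k$, where $3\le k<\ell$. Its \emph{box} is the set
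$\{v\in S:\rho_{k-1}<r_v\le\rho_k\}$. Let $S^-$ and $S^+$ be the two sectors of level $k$ next to $S$ in the cyclic
order. We call the boxes of $S^-$ and $S^+$ the \emph{guards} of $S$ (Figure~\ref{fig:guards}). Sectors of other
levels have no box and no guards. Distinct boxes are disjoint, and each box guards exactly two sectors. A box is
\emph{empty} if it contains no vertex of $G$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,2) rectangle (3,2.8);
\fill[gray!25] (6,2) rectangle (9,2.8);
\draw (-0.5,0) -- (9.5,0);
\foreach \x in {0,3,6,9} {\draw[gray] (\x,0) -- (\x,3.3);}
\node at (1.5,-0.4) {$S^-$};
\node at (4.5,-0.4) {$S$};
\node at (7.5,-0.4) {$S^+$};
\node[left] at (-0.5,0) {\small $R$};
\node[left] at (-0.5,2) {\small $\rho_k$};
\node[left] at (-0.5,2.8) {\small $\rho_{k-1}$};
\draw[dashed] (1.8,0) -- (1.8,3.3);
\draw[dashed] (7.7,0) -- (7.7,3.3);
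\draw[<->] (1.8,3.5) -- node[above] {$U$} (7.7,3.5);
\draw[thick] (1.8,2.3) -- (7.7,2.45);
\fill (1.8,2.3) circle (2.2pt) node[left] {$w$};
\fill (7.7,2.45) circle (2.2pt) node[right] {$w'$};
\end{tikzpicture}
\caption{The guards of $S$ (shaded). The angle is drawn horizontally and the radius increases downwards. Two
vertices $w,w'$, one in each guard, are adjacent, and the sector $U$ between them contains $S$.}
\label{fig:guards}
\end{figure}

\subsection{Shortest paths through a sector}

An edge $ww'$ with $\angle(w,w')<\pi$ \emph{spans} the closed sector of $\DR$ of angle $\angle(w,w')$ between the
rays from the origin through $w$ and $w'$. The comparison of radii in the next proof is the one that Fountoulakis
and M\"uller~\cite{FM} use for crossing edges. Kiwi and Mitsche~\cite{KMgap} use related shortcuts to confine
shortest paths to such a sector.

\begin{lem}\label{lem:four}
Let $U$ be the sector spanned by an edge $ww'$. A shortest path in $G$ with both ends outside $U$ has at most four
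vertices in $U$.
\end{lem}

\begin{proof}
Consider an edge $ab$ with $a\notin U$ and $b\in U$. If we turn the ray through $a$ the shorter way round to the ray
through $b$, we meet one of the two rays bounding $U$, say the one through $w$. Then
\[
\angle(a,w)\le\angle(a,b)\qquad\text{and}\qquad\angle(w',b)\le\angle(w',w),
\]
the latter because $b\in U$. By Lemma~\ref{lem:rule}(i), we have $a\sim w$ if $r_w\le r_b$, and $w'\sim b$ if
$r_b\le r_w$. In both cases $a$ is within graph distance $2$ of $\{w,w'\}$.

Now let $v_0v_1\dots v_n$ be the path, and let $v_i$ and $v_j$ be its first and last vertices in $U$, if there are
any. Applying the above to the edges $v_{i-1}v_i$ and $v_{j+1}v_j$, we get
\[
j-i+2=d_G(v_{i-1},v_{j+1})\le2+1+2.
\]
So the path has at most $j-i+1\le4$ vertices in $U$.
\end{proof}

\subsection{Bounding the diameter}

By the guards of a rooted subtree we mean the boxes that guard at least one of its sectors.

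\begin{lem}\label{lem:tree}
Let $t\ge12\ell$ be an integer. If a component of $G$ has diameter at least $2mt$, then some rooted subtree with
exactly $t$ sectors has at least $t/4$ empty guards.
\end{lem}

\begin{proof}
Take a shortest path $P$ with more than $2mt$ vertices. Call a dyadic sector \emph{crowded} if it contains more than
$2m$ vertices of $P$. The root is crowded, and so is the parent of any crowded sector.

A sector of level $\ell$ splits into $m$ sectors of angle at most $e^{-R/2}$. The vertices in each of these form a
clique, by Lemma~\ref{lem:rule}(ii) with $\rho=R$, and a shortest path has at most two vertices in a clique. Hence
no sector of level $\ell$ is crowded, and the crowded sectors form a rooted subtree $T^*$ within the levels
$0,\dots,\ell-1$.

Exactly $|T^*|+1$ sectors lie outside $T^*$ and have their parent in $T^*$. They partition $\DR$ and are not
crowded, so $P$ has at most $2m(|T^*|+1)$ vertices. Therefore $|T^*|\ge t$. Deleting leaves one at a time, we
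obtain a rooted subtree $T$ of exactly $t$ crowded sectors.

Call $S\in T$ \emph{exceptional} if its level is at most $2$, or if $S^-\cup S\cup S^+$ contains an end of $P$. Each
level has at most six exceptional sectors, so at least $t-6\ell\ge t/2$ sectors of $T$ are not exceptional. Let $S$
be one of these, of level $k$, and suppose that its two guards contain vertices $w$ and $w'$ respectively. Then
$r_w,r_{w'}\le\rho_k$ and $\angle(w,w')\le3\phi_k=e^{R/2-\rho_k}$, so $ww'$ is an edge by Lemma~\ref{lem:rule}(ii).
Since $3\phi_k<\pi$, it spans a sector $U$ with
\[
S\subseteq U\subseteq S^-\cup S\cup S^+ .
\]
By Lemma~\ref{lem:four}, $S$ contains at most $4\le2m$ vertices of $P$. This is impossible, as $S$ is crowded.

Thus at least $t/2$ sectors of $T$ have an empty guard. Each box guards only two sectors, so $T$ has at least $t/4$
empty guards.
\end{proof}

\section{Probabilistic bounds}\label{sec:prob}

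We return to $G(N;\alpha,\nu)$. The hypotheses on $\alpha$ and $\nu$ are used only in the following lemma.

\begin{lem}\label{lem:mass}
Under the hypotheses of Theorem~\ref{thm:main}, we can choose $m=m(\alpha,\nu)\ge2$ so that, for all large $N$,
every box $B$ satisfies $N\mu(B)\ge12$.
\end{lem}

\begin{proof}
Let $B$ be the box of a sector of level $k$. By the definition of $\rho_k$ we have
$N/2^k=\frac{\nu}{6\pi}e^{R-\rho_k}$. Hence
\[
N\mu(B)=\frac{N}{2^k}\cdot\frac{\cosh(\alpha\rho_k)-\cosh(\alpha\rho_{k-1})}{\cosh(\alpha R)-1}
=(1+o(1))\,\frac{\nu(1-2^{-\alpha})}{6\pi}\,e^{(1-\alpha)(R-\rho_k)},
\]
where the $o(1)$ is uniform in $k$ because $\rho_{k-1}\ge\rho_0\to\infty$. By~\eqref{eq:depth} and $\alpha\le1$, it
is enough to have
\[
\frac{\nu(1-2^{-\alpha})}{6\pi}\,(3m)^{1-\alpha}\ge13.
\]
If $\alpha<1$, this holds for a large enough $m$. If $\alpha=1$ and $\nu\ge500$, the left side is $\nu/(12\pi)>13$,
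and we take $m=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m$ from Lemma~\ref{lem:mass}, and let $t\ge12\ell$ be an integer. There are at most $4^t$ rooted subtrees with
$t$ sectors: such a tree is determined by recording, for each of its sectors in breadth-first order, which of the
two children are present. Each of these trees has at most $2t$ guards, and hence at most $4^t$ sets of guards.

Since boxes are disjoint, the union $A$ of any fixed set of at least $t/4$ boxes satisfies $N\mu(A)\ge3t$. These
boxes are therefore all empty with probability $(1-\mu(A))^N\le e^{-3t}$. By Lemma~\ref{lem:tree} and the union
bound,
\begin{equation}\label{eq:tail}
\Pee\bigl(\text{some component has diameter at least }2mt\bigr)\le4^t\cdot4^t\cdot e^{-3t}\le(4/5)^t .
\end{equation}
Now take $t=12\ell$. As $\ell=\log_2N+O(1)$, the right side tends to $0$. So a.a.s.\ every component has diameter
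less than $24m\ell=O(\log N)$.
\end{proof}

\section{Discussion and further work}\label{sec:discussion}

Inequality~\eqref{eq:tail} is an exponential tail bound for the largest diameter of a component. In particular,
the failure probability in Theorem~\ref{thm:main} can be made $O(N^{-K})$, for any fixed $K$, by increasing $C$. We
have not tried to optimize the constants.

For $\frac12<\alpha<1$ the order $\log N$ is best possible by~\cite{FK}. For $\alpha<\frac12$ it is not: as noted
in~\cite{MS}, the argument of~\cite{BFMconn} gives a bounded diameter. M\"uller and Staps ask what happens at
$\alpha=\frac12$. Theorem~\ref{thm:main} gives an upper bound there, which we do not claim to be sharp.

The method has two limitations. Lemma~\ref{lem:mass} fails for $\alpha>1$, and for $\alpha=1$ with small $\nu$, so
we obtain nothing in these cases. Also, Lemma~\ref{lem:four} uses the cyclic order of the angles, so our proof does
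not recover the higher-dimensional theorem of~\cite{BLLR}. It would be interesting to find a substitute for that
lemma in higher dimensions.

\end{document}
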